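\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{problem}[theo]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[An equation for the volume maximizing canonical surface]
{An equation for the volume maximizing canonical surface in $3$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A surface of general type with $p_g=4$ and birational canonical map comes with
a preferred model in $\PP^3$. How large such a surface can be is a question
going back to Enriques (\cite{Enr}, Chapter VIII).

\begin{problem}
Find the maximum of $K^2$ among minimal surfaces with $p_g=4$ whose canonical
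map is birational.
\end{problem}

The Bogomolov--Miyaoka--Yau inequality gives $K^2\le 9(p_g-q+1)\le 45$.
Enriques expected the answer to be $24$. Catanese \cite{Cat} reached $28$,
Liedtke \cite{Lie} reached $31$, and Bauer and Catanese \cite{BC} showed that
$45$ is attained. This note gives a short proof of their result.

\medskip
{\bf Main Theorem} (Bauer--Catanese). {\em There is a smooth minimal complex
surface $S$ of general type with $K_S^2=45$ and $p_g=4$ whose canonical map is
birational onto a surface of degree $19$. The system $|K_S|$ has a fixed part,
and $S$ is rigid.}

\medskip
The surface is the one found in \cite{BC}. It is an \'etale quotient of
Hirzebruch's ball quotient attached to the complete quadrangle
(\cite{Hir}, \cite{BHH}). We present it by the two radicals
\[
x^5=st(s+t),\qquad y^5=\frac{(s+t)(1+s)^2}{st(1-t)} .
\]

The only earlier proof known to me is that of \cite{BC}. Once the example has
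been selected by a computer classification, that proof has two computational
parts. To get $p_g=4$, it determines the $25$ character sheaves of the cover by
Pardini's theory \cite{Par}. To study the canonical map, it resolves five base
points, each followed by infinitely near ones. This shows that the degree of the
map times the degree of the image is $19$, a prime number.

Both parts are replaced here. The equality $q=0$, and with it $p_g=4$, follows
from the Hodge index theorem and the inequality $20-5k>0$ for $k\le2$. For the
canonical map, we observe that the three functions
\begin{equation}\label{uvw}
u=s+t,\qquad v=st,\qquad w=\frac{(1+s)^2}{1-t}
\end{equation}
are Laurent monomials in the canonical coordinates. Since $w$ is not symmetric
in $s$ and $t$, the map is birational. The quadratic equation of $w$ over
$\C(u,v)$ then turns into the equation of the image, which in affine coordinates
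is the vanishing of
\begin{equation}\label{P}
\begin{split}
P={}&x^2(yz+x^2z^2+x^3y^2)^2+y^7z^5(yz+x^2z^2-x^3y^2)\\
&+xy^4z\,(x^9y^4+x^6y^3z-x^3y^2z^2-3x^5yz^3-2x^2z^4-2yz^3).
\end{split}
\end{equation}
I have not found this equation in the literature. No character sheaf is computed
and no base point is examined.

The remaining ingredients are not new. The Chern numbers are counted as in
\cite{Hir}, the four canonical forms are those of \cite{BC}, and
Lemma~\ref{hodge} is a classical argument related to Ramanujam's vanishing
theorem \cite{Ram}. Other ways to compute the irregularity of abelian covers can
be found in \cite{Ish} and \cite{Lib}. As in \cite{BC}, rigidity comes from
uniformization by the ball. For this we quote the following two theorems, which
are our only inputs beyond textbook material.

\begin{itemize}
\item (Yau \cite{Yau}.) A smooth projective surface with ample canonical class
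and $c_1^2=3c_2$ has the unit ball of $\C^2$ as universal cover.
\item (Calabi--Vesentini \cite{CV}.) A compact complex surface $S$ with this
universal cover has $H^1(S,\Theta_S)=0$, and is therefore rigid.
\end{itemize}

Section 2 contains two general lemmas. The surface is built in Section 3, shown
to be regular in Section 4, and mapped to $\PP^3$ in Section 5.

\section{Abelian covers}

Let $D$ be a simple normal crossing divisor on a smooth projective surface $Y$,
and let $f_1,f_2$ be rational functions with all their zeros and poles in $D$.
Put $x^5=f_1$, $y^5=f_2$, and assume that $\C(Y)(x,y)$ has degree $25$ over
$\C(Y)$. Let $\pi\colon S\to Y$ be the normalization of $Y$ in this field. The
Galois group is $G=(\Z/5)^2$, where $(m,n)$ sends $(x,y)$ to
$(\zeta^mx,\zeta^ny)$ and $\zeta=e^{2\pi i/5}$. For a component $C$ of $D$, let
$R_C$ be its reduced preimage, and set
\[
g_C=(\ord_Cf_1,\ \ord_Cf_2)\bmod 5\ \in G .
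\]

\begin{lemma}\label{local}
Suppose that every $g_C$ is nonzero, and that $g_C$, $g_{C'}$ are linearly
independent whenever two distinct components $C$, $C'$ meet. Then:
\begin{enumerate}
\item $S$ is smooth, and $\pi$ has $25$ points over a point of $Y-D$, five over
a smooth point of $D$, and one over a node of $D$;
\item $R_C$ is smooth and pointwise fixed by $g_C$, and $\pi^*C=5R_C$;
\item $\ord_{R_C}\pi^*\theta=5\ord_C\theta+4$ for every nonzero rational
$2$-form $\theta$ on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work on a small bidisc centred at a point $p\in Y$, with coordinates
$\alpha,\beta$ such that $D\subset\{\alpha\beta=0\}$. There each $f_i$ is a
Laurent monomial in $\alpha,\beta$ times a unit, and units have fifth roots. If
$p\notin D$, the cover is trivial. If $D$ is locally $C=\{\alpha=0\}$, then
$g_C\ne0$ shows that the cover consists of five copies of
$(\xi,\beta)\mapsto(\xi^5,\beta)$. If $p$ is a node, the matrix of exponents is
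invertible modulo $5$. Adjoining $x$ and $y$ is then the same as adjoining fifth
roots of $\alpha$ and $\beta$, so the cover is
$(\xi,\xi')\mapsto(\xi^5,\xi'^5)$. In the last two models, with
$C=\{\alpha=0\}$, the substitution $\xi\mapsto\zeta\xi$ acts on $x$ and $y$ as
$g_C$ does. All the assertions can be read off from these models.
\end{proof}

\begin{lemma}\label{hodge}
Let $Z$ be a sum of smooth curves on a smooth projective surface $S$, with
$Z^2>0$. A holomorphic $1$-form $\eta$ on $S$ that pulls back to zero on every
component of $Z$ is zero.
\end{lemma}

\begin{proof}
The class $\gamma=[\,i\eta\wedge\bar\eta\,]\in H^{1,1}(S,\mathbb R)$ satisfies
$\gamma\cdot Z=0$ and $\gamma^2=0$. By the Hodge index theorem, the intersection
form is negative definite on the orthogonal complement of $Z$ in
$H^{1,1}(S,\mathbb R)$. Hence $\gamma=0$. But if $\eta\ne0$, the product of
$i\eta\wedge\bar\eta$ with a K\"ahler form has positive integral.
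\end{proof}

\section{The construction}

Let $s,t$ be affine coordinates on $\PP^2$. Denote by $L_1,\dots,L_5$ the lines
\[
s=0,\qquad t=0,\qquad s+t=0,\qquad 1+s=0,\qquad 1-t=0,
\]
and by $L_6$ the line at infinity. They form a complete quadrangle, in which the
concurrent triples are $123$, $345$, $146$ and $256$. Blowing up the four triple
points gives the del Pezzo surface $Y$ of degree $5$. Thus $-K_Y$ is ample,
$K_Y^2=5$ and $e(Y)=7$. We keep the name $L_i$ for the strict transforms, and
write $E_{ijk}$ for the exceptional curve meeting $L_i,L_j,L_k$.

Let $D$ be the sum of these ten $(-1)$-curves. If $H$ is the class of a line,
then $D\equiv 6H-2\sum E_{ijk}\equiv-2K_Y$. So $D^2=20$, and $D\cdot C=2$ for
each component $C$. The divisor $D$ has simple normal crossings, with $15$
nodes, three on each component.

With $u,v,w$ as in \eqref{uvw}, let $\pi\colon S\to Y$ be the cover defined by
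\begin{equation}\label{xyz}
x^5=uv,\qquad y^5=\frac{uw}{v},\qquad\text{and put}\qquad z=\frac{vy}{x^2},
\quad\text{so that}\quad z^5=\frac{v^2w}{u}.
\end{equation}
The next table gives the orders of these three functions along the components of
$D$. The entry under $L_6$ is minus the degree of the function, and the entry
under $E_{ijk}$ is the sum of the entries under $L_i,L_j,L_k$. The last row is
the slope $n/m\in\PP^1(\mathbb F_5)$ of the vector $g_C=(m,n)$ formed by the
first two rows.
\begin{equation}\label{orders}
\begin{array}{c|rrrrrr|rrrr}
 &L_1&L_2&L_3&L_4&L_5&L_6&E_{123}&E_{345}&E_{146}&E_{256}\\ \hline
x^5& 1& 1& 1&0& 0&-3& 3&1&-2&-2\\
y^5&-1&-1& 1&2&-1& 0&-1&2& 1&-2\\
z^5& 2& 2&-1&2&-1&-4& 3&0& 0&-3\\ \hline
\text{slope}&4&4&1&\infty&\infty&0&3&2&2&1
\end{array}
\end{equation}
No $g_C$ is zero. Equal slopes occur only for the pairs $\{L_1,L_2\}$,
$\{L_4,L_5\}$, $\{L_3,E_{256}\}$ and $\{E_{345},E_{146}\}$. Therefore:
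\begin{equation}\label{star}
\text{\em each slope occurs at most twice, and then on disjoint curves.}
\end{equation}
Since the $g_C$ span $G$, the functions $x^5$ and $y^5$ are independent modulo
fifth powers. So $\pi$ has degree $25$, and Lemma~\ref{local} applies.

\begin{prop}\label{inv}
$S$ is a smooth minimal surface of general type with $K_S^2=45$ and
$\chi(\mathcal O_S)=5$. It is a ball quotient, and it is rigid.
\end{prop}

\begin{proof}
By Lemma~\ref{local}, $S$ is smooth and
$5K_S\equiv\pi^*(5K_Y+4D)\equiv\pi^*(-3K_Y)$. As $\pi$ is finite, $K_S$ is
ample, so $S$ is minimal of general type. Moreover $K_S^2=9K_Y^2=45$.

The smooth locus of $D$ consists of ten spheres with three punctures each, and
has Euler number $-10$. Hence $e(Y-D)=7+10-15=2$, and
\[
e(S)=25\cdot2+5\cdot(-10)+15=15 .
\]
Noether's formula gives $\chi(\mathcal O_S)=5$. Since $K_S^2=3e(S)$, the
theorems of Yau and of Calabi--Vesentini apply.
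\end{proof}

\section{The irregularity}

\begin{theo}\label{regular}
We have $q(S)=0$, and hence $p_g(S)=4$.
\end{theo}

\begin{proof}
If $q(S)>0$, there is a holomorphic $1$-form $\eta\neq0$ on which the abelian
group $G$ acts through a character $\lambda$. This character is nontrivial,
because $H^1(S,\C)^G=H^1(Y,\C)=0$. So $\ker\lambda$ is a line in $G$. Let $B$ be
the sum of the components $C$ of $D$ with $g_C\in\ker\lambda$. By \eqref{star},
$B$ consists of $k\le2$ disjoint $(-1)$-curves.

For any other component $C$, the element $g_C$ is the identity on $R_C$ and
multiplies $\eta$ by $\lambda(g_C)\ne1$. Thus $\eta$ pulls back to zero on
$R_C$. The sum $Z$ of these curves $R_C$ satisfies $5Z=\pi^*(D-B)$, whence
\[
Z^2=(D-B)^2=20-4k-k>0 .
\]
This contradicts Lemma~\ref{hodge}. Finally, $p_g=\chi-1+q=4$.
\end{proof}

\begin{rem}
The argument needs only $k\le3$. Accordingly, in each of the three irregular
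covers listed in \cite{BC}, four of the ten vectors $g_C$ are proportional.
\end{rem}

\section{The canonical map}

Consider the rational $2$-forms
\[
\theta=\frac{ds\wedge dt}{st(1-t)}\quad\text{on }Y,\qquad
\omega=\frac{\pi^*\theta}{y^2}\quad\text{on }S .
\]

\begin{lemma}\label{basis}
The forms $\omega,\ x\omega,\ y\omega,\ z\omega$ are a basis of $H^0(S,K_S)$.
The fixed part of $|K_S|$ is $R_{L_3}$.
\end{lemma}

\begin{proof}
On $\PP^2$ the divisor of $\theta$ is $-L_1-L_2-L_5$. The order of a $2$-form
along an exceptional curve is one more than the multiplicity of its divisor at
the point blown up. So on $Y$ the divisor of $\theta$ is
$-L_1-L_2-L_5-E_{123}-E_{256}$. Lemma~\ref{local} now gives the first row of the
following table of orders along the curves $R_C$. The other rows follow from
\eqref{orders}, because $\ord_{R_C}x=\ord_Cx^5$, and likewise for $y$ and $z$.
\[
\begin{array}{c|rrrrrr|rrrr}
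C&L_1&L_2&L_3&L_4&L_5&L_6&E_{123}&E_{345}&E_{146}&E_{256}\\ \hline
\pi^*\theta&-1&-1&4&4&-1&4&-1&4&4&-1\\ \hline
\omega &1&1&2&0&1&4&1&0&2&3\\
x\omega&2&2&3&0&1&1&4&1&0&1\\
y\omega&0&0&3&2&0&4&0&2&3&1\\
z\omega&3&3&1&2&0&0&4&0&2&0
\end{array}
\]
The four forms have no zeros or poles outside $\pi^{-1}(D)$, so they are
holomorphic. They are independent, since $1,x,y,z$ belong to four different
characters of $G$. By Theorem~\ref{regular} they are a basis. The minimum of the
last four rows is $1$ in the column $L_3$ and $0$ in every other column.
\end{proof}

The canonical map is therefore $(1:x:y:z)$. Let $\Sigma\subset\PP^3$ be the
closure of its image.

\begin{theo}\label{image}
1) The canonical map $S\dashrightarrow\Sigma$ is birational.

2) The polynomial $P$ in \eqref{P} is irreducible, and is an affine equation of
$\Sigma$. In particular, $\Sigma$ has degree $19$.
\end{theo}

\begin{proof}
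1) Solving \eqref{xyz} for $v$, then $u$, then $w$ gives
\begin{equation}\label{rho}
u=\frac{x^3y}{z},\qquad v=\frac{x^2z}{y},\qquad w=\frac{y^3z^2}{x}.
\end{equation}
The extension $\C(u,v)\subset\C(s,t)$ is quadratic, and its involution exchanges
$s$ and $t$. This involution does not fix $w$, so $\C(u,v,w)=\C(s,t)$. By
\eqref{rho}, the field $\C(x,y,z)$ thus contains $s$ and $t$, and so equals
$\C(S)$.

2) The element $w$ and its conjugate are the roots of
\[
\bigl((1-t)W-(1+s)^2\bigr)\bigl((1-s)W-(1+t)^2\bigr).
\]
Using $s^2+t^2=u^2-2v$ and $s^3+t^3=u^3-3uv$, we write this product as
$F(u,v,W)$, where
\[
F=(1-U+V)W^2+(U^3+U^2-U-3UV-2V-2)W+(1+U+V)^2 .
\]
The polynomial $F$ is irreducible over $\C(U,V)$ by part 1), and its outer
coefficients are coprime. By Gauss's lemma it is irreducible in $\C[U,V,W]$.
Hence $F$ defines an integral surface $\Sigma'$ in the torus $(\C^*)^3$, with
function field $\C(u,v,w)=\C(s,t)$.

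Now regard $x,y,z$ as the coordinates of the torus $T\subset\PP^3$, and
\eqref{rho} as a homomorphism $\rho\colon T\to(\C^*)^3$. Its exponent matrix has
determinant
\[
\begin{vmatrix}3&1&-1\\2&-1&1\\-1&3&2\end{vmatrix}=-25 .
\]
So the scheme $\rho^{-1}(\Sigma')$ is an \'etale cover of $\Sigma'$ of degree
$25$. In particular it is reduced, and each of its components dominates
$\Sigma'$. One component is $\Sigma\cap T$. By part 1), its degree over
$\Sigma'$ is already $[\C(S):\C(s,t)]=25$, so there is no other component.
Therefore $F\circ\rho$ is an irreducible Laurent polynomial defining
$\Sigma\cap T$.

Substituting \eqref{rho} in $F$ gives $(xyz)^2\,F\circ\rho=P$. The three
summands of \eqref{P} come from the terms in $W^0$, $W^2$ and $W^1$
respectively, and their degrees are $12$, $17$ and $19$. Since $P$ contains the
monomials $y^8z^6$, $x^6z^4$ and $x^8y^4$, it is not divisible by $x$, $y$ or
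$z$. So $P$ is an irreducible polynomial of degree $19$ defining $\Sigma$.
\end{proof}

Proposition~\ref{inv}, Theorem~\ref{regular}, Lemma~\ref{basis} and
Theorem~\ref{image} together prove the Main Theorem.

\begin{rem}
To match our notation with that of \cite{BC}, list the ten curves in the order
$L_2$, $L_1$, $L_3$, $L_4$, $L_5$, $L_6$, $E_{123}$, $E_{256}$, $E_{146}$,
$E_{345}$. The divisors of $z\omega$, $x\omega$, $\omega$, $y\omega$ are then
those of the basis given there for the surface $S_3$.
\end{rem}

\end{document}
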